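# The communication complexity of the discrete Fréchet distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many bits two parties must exchange to compare two curves with at most $m$ vertices in $\mathbb R^d$, for fixed $d$. The task is to distinguish discrete Fréchet distance at most $r$ from distance greater than $\alpha r$. We show that the randomized communication complexity is $\Theta(1+m/\alpha^2)$ for every $\alpha\ge2$, and that a single message suffices. The lower bound is inherited from $\ell_\infty^m$, so the unknown alignment of the curves costs only a constant factor. Known techniques give $\tilde O(m/\alpha)$ bits, which is optimal for dynamic time warping. Our protocol builds on the alignment-free curve signatures of Driemel and Silvestri. It also yields a locality-sensitive hashing scheme with the optimal approximation factor $O(\sqrt m)$, and an embedding of curves with coordinates in $\{0,\dots,\Delta\}$ into $\ell_2$ with distortion $O(\sqrt{m\log\Delta})$. These results bound information, not running time.

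## 1 Introduction

We study the comparison of two curves that are stored in different places. Alice holds a curve $P$, Bob holds a curve $Q$, and they want to know whether the curves are close in the discrete Fréchet distance. Equivalently, in the one-way setting, we ask how far a trajectory can be compressed if the summary has to answer a later similarity query with good probability.

Such questions are well understood for vectors, because the parties know which coordinates to compare. For curves, this is determined by an optimal alignment, which depends on both inputs and is known to neither party.

Driemel and Silvestri [9] found a way around this difficulty in the context of hashing. They snap a curve to a random grid and delete repeated vertices. The resulting signature does not change when vertices are repeated, so the alignment is needed only in the analysis, and equal signatures certify that the curves are close. We use this idea to determine the communication complexity of the problem.

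### 1.1 State of the art

Meintrup, Munteanu and Rohde [17] showed that a small constant approximation factor requires messages of linear size. For larger factors $\alpha$, the best lower bound we know is $\Omega(m/\alpha^2)$. It follows from the bound of Bar-Yossef, Jayram, Kumar and Sivakumar [2] for $\ell_\infty^m$ (see Appendix A).

On the upper side, the basic scheme of [9] gives a protocol with $O(1)$ bits once $\alpha$ is a sufficiently large multiple of $m$. Alice can also apply it to blocks of about $\alpha$ vertices, while Bob tries all ways of cutting his curve. This gives $\tilde O(m/\alpha)$ bits, and we are not aware of a better bound. For dynamic time warping, Braverman, Charikar, Kuszmaul, Woodruff and Yang [3] proved that the one-way complexity is indeed $\tilde\Theta(m/\alpha)$. For the Fréchet distance, the gap between $m/\alpha^2$ and $m/\alpha$ has, to our knowledge, remained open.

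Other work addresses different resources. The distance oracles of Filtser and Filtser [10] compress a long curve for short queries, but their size is at least linear in the query length. Driemel and Krivošija [8] study random projections of the ambient space, which keep the number of vertices. Cheng, Huang and Zhang [7] gave a constant approximation in strongly subquadratic time, and Huang, Wang and Zhang [12] recently reached time $O(m^{1+\eta})$ for every $\eta>0$. Both algorithms have access to both curves.

### 1.2 Our results

Our main result is a one-way protocol with $O(1+m/\alpha^2)$ bits (Theorem 11). It matches the lower bound, which holds for any number of rounds. Table 1 lists this result and two consequences of its proof. The second row also answers, for constant collision probability, the question in [9] of whether their bounds are tight.

| Quantity | From the scheme of [9] | This paper | Lower bound |
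|---|---|---|---|
| Bits for approximation $\alpha$ | $\tilde O(m/\alpha)$ | $O(1+m/\alpha^2)$, Thm. 11 | $\Omega(1+m/\alpha^2)$ |
| Approximation factor of hashing | $O(m)$ | $O(\sqrt m)$, Thm. 12 | $\Omega(\sqrt m)$ |
| Distortion into $\ell_1$ | $O(m\log\Delta)$ | $O(\sqrt{m\log\Delta})$, Thm. 13 | $\Omega(\sqrt m)$ |

*Table 1. Bounds for curves with at most $m$ vertices and $d=O(1)$. The last lower bound assumes $\Delta\ge4m^{3/2}$. The hash functions of [9] take linear time to evaluate. We claim no polynomial time bound for ours.*

Moving a vertex by $\varepsilon$ changes its cell in a random unit grid with probability about $\varepsilon$. This is the source of the bound $m/\alpha$. If we instead add smooth noise to the vertex, its distribution changes by only about $\varepsilon^2$ in relative entropy. Independent perturbation followed by snapping is the second scheme of [9]. However, it turns a run of repeated vertices into a random zigzag, so its output depends on the parametrization.

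Our main contribution is a way to have both properties. In Section 3 we equip each curve with a *clock* that stands still on repeated vertices. We sample the curve at random clock times, and perturb and snap the samples. The clocks of two close curves may drift far apart, but their drift over a short window is small, and the randomness of the sampling times absorbs it at quadratic cost. Section 4 removes long edges. Sections 5 and 6 derive the results in Table 1, and Section 7 treats the continuous distance and high dimensions.

Several ingredients are known. The clock is built from the play operator of hysteresis theory [14], whose variation-minimizing property underlies truncated variation [16]. A related smoothing was used for the Fréchet distance in [18]. Squared-sine noise combined with correlated sampling [11] was used to round vectors by Kindler, O'Donnell, Rao and Wigderson [13]. Sending a sample at a cost given by relative entropy is a standard compression technique; see Braverman and Rao [4].

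## 2 Preliminaries

We use the maximum norm $\|\cdot\|$ on $\mathbb R^d$. Passing to the Euclidean norm changes approximation factors by at most $\sqrt d$. We write $A\lesssim B$ if $A\le cB$ for a factor $c$ that depends only on $d$, and polynomially so. Throughout, $0<\varepsilon\le1/2$.

### 2.1 Distance measures for curves

A *curve* is a sequence $P=p_1,\dots,p_n$ of points. We also view it as a map $P:[1,n]\to\mathbb R^d$, by linear interpolation. A *traversal* of two curves is a sequence of index pairs that leads from the first pair of vertices to the last, where each step increases one or both indices by one. Its cost is the largest distance between paired vertices. The *discrete Fréchet distance* $d_F$ is the minimum cost of a traversal.

The *continuous Fréchet distance* $d_{cF}$ is the infimum of $\max_t\|P(\phi(t))-Q(\phi'(t))\|$ over continuous non-decreasing surjections $\phi,\phi'$ from $[0,1]$ onto the two parameter intervals. Both distances satisfy the triangle inequality.

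Two curves are *$\varepsilon$-aligned* if they have the same number of vertices and $\|p_i-q_i\|\le\varepsilon$ for all $i$. In that case $\|P(s)-Q(s)\|\le\varepsilon$ for all $s$.

**Lemma 1.** *Let $P,Q$ have at most $m$ vertices each. If $d_F(P,Q)\le\varepsilon$, then repeating vertices turns them into $\varepsilon$-aligned curves with at most $2m$ vertices. If $d_{cF}(P,Q)\le\varepsilon$, the same holds when we may also subdivide edges.*

*Proof.* For $d_F$, list the pairs of an optimal traversal. For $d_{cF}$, an optimal matching exists and can be taken to be linear on each pair of edges [1]. List its breakpoints. ∎

### 2.2 Protocols

In the problem $\mathrm{Gap}(m,\alpha)$, Alice and Bob hold curves $P$ and $Q$ with at most $m$ vertices each. They share a threshold $r>0$ and public random bits. They must accept if $d_F(P,Q)\le r$ and reject if $d_F(P,Q)>\alpha r$, in each case with probability at least $2/3$. A protocol is *one-way* if Alice sends one message and Bob then decides.

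### 2.3 Divergence and noise

Let $D(\mu\|\nu)$ denote relative entropy, with natural logarithms. We use the chain rule, the data-processing inequality, and the standard bounds
$$2\,\mathrm{TV}(\mu,\nu)^2\le D(\mu\|\nu),\qquad \|\sqrt\mu-\sqrt\nu\|_2^2\le D(\mu\|\nu)\le\int\frac{(\mu-\nu)^2}{\nu}.$$

Our schemes are asymmetric. Alice draws noise from the density $f(z)=\cos^2(\pi z/2)$ on $[-1,1]$, extended by zero. Bob uses the wider density
$$f_\varepsilon=(1-\varepsilon^2)f+\varepsilon^2\lambda,\qquad \lambda(z)=\tfrac12e^{-|z|}.$$
Noise vectors have independent coordinates. Put $\psi(h)=\min\{h^4,|h|\}$.

**Lemma 2.** *For every real $h$, we have $D\big(f(\cdot-h)\,\|\,f_\varepsilon\big)\lesssim\varepsilon^2+\psi(h)/\varepsilon^2$.*

*Proof.* Write $g=f(\cdot-h)$. Suppose first that $|h|\le1$. We have
$$D(g\|f_\varepsilon)\le2\int\frac{(g-f)^2}{f_\varepsilon}+2\int\frac{(f-f_\varepsilon)^2}{f_\varepsilon}.$$
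Since $\sqrt f$ is 2-Lipschitz, $|g-f|\le4|h|\sqrt f+4h^2$. Moreover, $g-f$ vanishes outside $[-2,2]$, and on this interval $f_\varepsilon\gtrsim f+\varepsilon^2$. Hence the first integral is $\lesssim h^2+h^4/\varepsilon^2$.

In the second integral, $(f-f_\varepsilon)^2\le\varepsilon^4(f^2+\lambda^2)$, while $f_\varepsilon\ge\frac34f$ and $f_\varepsilon\ge\varepsilon^2\lambda$. So this integral is $\lesssim\varepsilon^2$. The claim follows from $h^2\le\varepsilon^2+h^4/\varepsilon^2$.

If $|h|>1$, then on the support of $g$ we have $g\le1$ and $f_\varepsilon\ge\frac12\varepsilon^2e^{-|h|-1}$. Thus the divergence is at most $\ln(2/\varepsilon^2)+|h|+1\lesssim|h|/\varepsilon^2$. ∎

## 3 Signatures for curves of bounded length

We describe a random signature in Section 3.1. In Section 3.2 we show that close curves have similar signature distributions and that far curves never share a signature.

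### 3.1 Algorithm

Let $p:[1,n]\to\mathbb R$ be one coordinate of a curve $P$, and let $\rho\ge0$. The *lazy path* $x_\rho$ starts at $x_\rho(1)=p(1)$. For $s\in[i,i+1]$, we let $x_\rho(s)$ be the point of $[p(s)-\rho,\,p(s)+\rho]$ nearest to $x_\rho(i)$.

On an edge where $p$ is non-decreasing, this means $x_\rho(s)=\max\{x_\rho(i),p(s)-\rho\}$. The other case is symmetric. Hence $x_\rho$ is monotone on each edge, moves no faster than $p$, and is unaffected by subdividing edges or repeating vertices.

We average over the radius. Let $x_{\rho,c}$ be the lazy path of coordinate $c$, and let $\mathrm{Var}$ denote total variation. The *smoothed curve* $\xi_P$ and the *clock* $\tau_P$ are
$$\xi_P(s)_c=\int_0^13\rho^2\,x_{\rho,c}(s)\,d\rho,\qquad \tau_P(s)=\sum_{c=1}^d\int_0^13\rho^2\,\mathrm{Var}\big(x_{\rho,c};[1,s]\big)\,d\rho .$$
The clock is continuous and non-decreasing. Its final value $T_P=\tau_P(n)$ is at most the $\ell_1$-length of $P$. Also,
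$$\|\xi_P(s)-P(s)\|\le1,\qquad\|\xi_P(s')-\xi_P(s)\|\le|\tau_P(s')-\tau_P(s)|.$$
Therefore the equation $\gamma_P(\tau_P(s))=\xi_P(s)$ defines a 1-Lipschitz path $\gamma_P$ on $[0,T_P]$. We extend $\gamma_P$ to all of $\mathbb R$ by keeping it constant before $0$ and after $T_P$.

Given a positive integer $N$, the signature is constructed in three stages.

1. Draw independent noise $a_1,\dots,a_N\in\mathbb R$ and $z_1,\dots,z_N\in\mathbb R^d$.
2. Set $t_0=0$ and $t_j=t_{j-1}+2+a_j$.
3. Snap $\gamma_P(t_j)+z_j$ to the nearest point $Z_j\in\mathbb Z^d$, and output $(Z_1,\dots,Z_N)$.

We denote the output distribution by $\sigma_P$ if the noise has density $f$, and by $\sigma_P^\varepsilon$ if it has density $f_\varepsilon$. Both depend on $P$ only through $\gamma_P$. In particular, they are invariant under subdivision and repetition.

### 3.2 Analysis

Let $P,Q$ be $\varepsilon$-aligned curves with $n$ vertices. Let $I\subseteq[1,n]$ be a closed interval, and let $k$ be one plus the number of integers in its interior. These integers cut $I$ into $k$ pieces. Fix a coordinate, let $x_\rho$ and $y_\rho$ be the lazy paths of $P$ and $Q$ in this coordinate, and put
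$$V(\rho)=\mathrm{Var}(x_\rho;I),\qquad W(\rho)=\mathrm{Var}(y_\rho;I).$$

**Lemma 3.** *For all $\rho,\rho'\ge0$ the following hold.*

*(i) $|x_\rho(s)-y_{\rho'}(s)|\le\varepsilon+|\rho-\rho'|$ for all $s$.*

*(ii) $|V(\rho)-W(\rho')|\le2k(\varepsilon+|\rho-\rho'|)$, and $V$ and $W$ are $2k$-Lipschitz.*

*(iii) $W(\rho+\varepsilon)\le V(\rho)+2\varepsilon$.*

*Proof.* The point of $[l,u]$ nearest to $x$ is the median of $x,l,u$. If each argument changes by at most $\eta$, so does the median. Induction over the edges gives (i).

Each variation is a sum of $k$ absolute differences of values of a lazy path, so (i) implies the first part of (ii). The second part is the same argument applied to a curve and itself, with $0$ in place of $\varepsilon$.

For (iii), write $x=x_\rho$ and $y=y_{\rho+\varepsilon}$, and consider a piece $[s,s']$ of $I$. The value $y(s')$ is the point nearest to $y(s)$ in an interval that contains $x(s')$. Hence
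$$|y(s)-y(s')|+|y(s')-x(s')|=|y(s)-x(s')|\le|y(s)-x(s)|+|x(s)-x(s')|.$$
Sum over the pieces. The terms $|y-x|$ telescope, and by (i) the one at the left end of $I$ is at most $2\varepsilon$. ∎

Part (iii) has no dependence on $k$. Averaging over $\rho$ turns it into a local bound on the drift between the clocks. We write $\tau_P(I)$ for the increase of $\tau_P$ on $I$.

**Lemma 4.** *Let $u=\varepsilon k^{1/4}$. If $\tau_P(I)\le3$, then $|\tau_P(I)-\tau_Q(I)|\lesssim u+u^4$.*

*Proof.* It suffices to compare the contributions $A=\int_0^13\rho^2V\,d\rho$ and $A'=\int_0^13\rho^2W\,d\rho$ of one coordinate. The smaller one is at most 3. Lemma 3 also holds with the curves exchanged, so we may assume $A\le A'$ and $A\le3$.

Put $\theta=k^{-1/4}$. Since $\int_0^\theta3\rho^2\,d\rho=\theta^3$, there is a point of $[0,\theta]$ at which $V\le3\theta^{-3}$. By Lemma 3(ii),
$$V\le3\theta^{-3}+2k\theta=5\theta^{-3}\quad\text{on }[0,\theta].$$
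On $[\theta,1]$ we use $1\le\rho/\theta$ and $\int_0^1\rho^2V\,d\rho\le1$. Together these give
$$\int_0^1\rho V\,d\rho\le4\theta^{-1},\qquad\int_0^1V\,d\rho\le6\theta^{-2}.$$
Now split the integral $A'$ at $\rho=\varepsilon$. We use Lemma 3(ii) below this point and Lemma 3(iii) above it. With $u=\varepsilon/\theta$ we obtain
$$\begin{aligned}A'&\le\varepsilon^3\big(V(0)+4k\varepsilon\big)+\int_0^{1-\varepsilon}3(\rho+\varepsilon)^2\big(V(\rho)+2\varepsilon\big)\,d\rho\\&\le5u^3+4u^4+A+24u+18u^2+2\varepsilon .\end{aligned}$$
Since $\varepsilon\le u$, it follows that $A'-A\lesssim u+u^4$. ∎

For the next two lemmas, fix a run of the algorithm on $P$ with noise in $[-1,1]$, so that $1\le t_j-t_{j-1}\le3$. Let $s_0=1$. For $j\ge1$, let $s_j$ be the smallest parameter with $\tau_P(s_j)=t_j$ if $t_j<T_P$, and let $s_j=n$ otherwise. The *windows* $I_j=[s_{j-1},s_j]$ then satisfy
$$\tau_P(I_j)\le3,\qquad\gamma_P(t_j)=\xi_P(s_j).$$

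**Lemma 5.** *If $P,Q$ are $\varepsilon$-aligned curves with $n$ vertices, then $D(\sigma_P\|\sigma_Q^\varepsilon)\lesssim\varepsilon^2(n+N)$.*

*Proof.* We shift the noise of $P$ so that $Q$ produces the same signature, and then bound the cost of the shifts.

Let $J_j=\tau_Q(s_j)-\tau_P(s_j)$ be the accumulated drift, so that $J_0=0$. Put $e_0=0$ and $e_j=J_j-J_{j-1}$. Let $k_j$ be the number of pieces of $I_j$, and let $u_j=\varepsilon k_j^{1/4}$. The windows have disjoint interiors, so Lemma 4 gives
$$|e_j|\lesssim u_j+u_j^4,\qquad\sum_{j=1}^Nk_j\le n+N.\tag{1}$$

We have $\gamma_Q(t_j+J_j)=\xi_Q(s_j)$. Indeed, if $t_j<T_P$ then $t_j+J_j=\tau_Q(s_j)$, and otherwise $t_j+J_j\ge T_Q$ and $s_j=n$. By Lemma 3(i), $\|\xi_P(s_j)-\xi_Q(s_j)\|\le\varepsilon$. Hence
$$\|\gamma_P(t_j)-\gamma_Q(t_j+J_j)\|\le\varepsilon.\tag{2}$$

Define $a'_j=a_j+e_{j-1}$. This noise produces the sampling times $t'_j=t_j+J_{j-1}$. Define further
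$$z'_j=z_j+\gamma_P(t_j)-\gamma_Q(t'_j).$$
Then the algorithm on $Q$ with noise $(a',z')$ has the same output as the algorithm on $P$ with noise $(a,z)$. Since $\gamma_Q$ is 1-Lipschitz, (2) gives $\|z'_j-z_j\|\le\varepsilon+|e_j|$.

Order the variables as $a_1,z_1,a_2,z_2,\dots$. The shift of $a_j$ depends only on $a_1,\dots,a_{j-1}$, and the shift of $z_j$ depends only on $a_1,\dots,a_j$. By induction, each prefix of the shifted sequence determines the corresponding prefix of the original sequence. So, conditioned on its predecessors, each shifted scalar variable has density $f(\cdot-h)$, where $h$ is its shift.

We compare the law of $(a',z')$ with independent noise of density $f_\varepsilon$. Data processing, the chain rule and Lemma 2 yield
$$D(\sigma_P\|\sigma_Q^\varepsilon)\lesssim\mathbb E\sum_{j=1}^N\Big(\varepsilon^2+\frac{\psi(\varepsilon+|e_j|)}{\varepsilon^2}\Big).$$
By (1), $\varepsilon+|e_j|\lesssim u_j+u_j^4$. If $u_j\le1$ we use $\psi(h)\le h^4$, and otherwise we use $\psi(h)\le|h|$. In both cases $\psi(\varepsilon+|e_j|)\lesssim u_j^4=\varepsilon^4k_j$. The second part of (1) completes the proof. ∎

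**Lemma 6.** *Let $P,Q$ be any curves with $T_P,T_Q\le N$. If some signature has positive probability under both $\sigma_P$ and $\sigma_Q$, then $d_{cF}(P,Q)\le12$.*

*Proof.* Take a run on $P$ that outputs this signature. Since $t_N\ge N\ge T_P$, the windows cover the parameter interval. For $s\in I_j$,
$$\|P(s)-Z_j\|\le\|P(s)-\xi_P(s)\|+\|\xi_P(s)-\xi_P(s_j)\|+\|\gamma_P(t_j)-Z_j\|\le1+3+\tfrac32<6.$$
The same holds for $Q$ with its own windows. For each $j$, traverse the two $j$-th windows simultaneously. ∎

## 4 Handling long edges

The number of samples required by Lemma 6 grows with the length of the curve. For the discrete distance we can avoid this, because a traversal of small cost pairs long edges with long edges. We record these edges separately and subtract them from the curve.

### 4.1 Algorithm

Let $P$ have at most $m$ vertices, not counting consecutive repetitions. Write $v_i=p_{i+1}-p_i$.

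1. For each edge, draw noise $b_i\in\mathbb R$ and $y_i\in\mathbb R^d$. *Mark* the edge if $v_i\ne0$ and $\|v_i\|+b_i>2$. The *jump* of a marked edge is $v_i+y_i$, snapped to $\mathbb Z^d$.
2. Let $w_1,w_2,\dots$ be the jumps in order, and let $c_i$ be the number of marked edges before vertex $i$. The *residual curve* $R_P$ in $\mathbb R^{d+1}$ has the vertices
$$\big(p_i-w_1-\dots-w_{c_i},\ 25c_i\big).$$
3. Output the list of jumps and the signature of $R_P$ from Section 3, with $N=(3d+25)m$.

The outputs lie in a countable set $\Omega$. We denote their distribution by $\mu_P$ if all noise has density $f$, and by $\mu_P^\varepsilon$ if all noise has density $f_\varepsilon$. An edge of length zero is never marked, so both distributions are invariant under repeating vertices. The support of $\mu_P$ is finite.

### 4.2 Analysis

**Lemma 7.** *If $P,Q$ have at most $m$ vertices and $d_F(P,Q)\le\varepsilon$, then $D(\mu_P\|\mu_Q^\varepsilon)\lesssim m\varepsilon^2$.*

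*Proof.* By Lemma 1 we may assume that the curves are $\varepsilon$-aligned and have $n\le2m$ vertices. Their edge vectors satisfy $\|v_i-v'_i\|\le2\varepsilon$. Give $Q$ the noise
$$b'_i=b_i+\|v_i\|-\|v'_i\|,\qquad y'_i=y_i+v_i-v'_i.$$
Then both curves get the same marks and jumps. This is immediate for edges where $v'_i\neq0$ and $v_i\ne0$. If one of the two vectors is zero, both have norm at most $2\varepsilon\le1$. In that case $\|v'_i\|+b'_i=\|v_i\|+b_i\le2$, and neither edge is marked.

All shifts are at most $2\varepsilon$. By Lemma 2 and data processing, the marks and jumps contribute $\lesssim n\varepsilon^2$ to the divergence. Conditioned on equal marks and jumps, the residual curves are $\varepsilon$-aligned. So by Lemma 5, the last stage contributes $\lesssim\varepsilon^2(n+N)$. The chain rule and data processing give the claim. ∎

**Lemma 8.** *Let $P,Q$ have at most $m$ vertices. If the supports of $\mu_P$ and $\mu_Q$ intersect, then $d_F(P,Q)\le14$.*

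*Proof.* Take runs on $P$ and $Q$ with noise in $[-1,1]$ and the same output. Along an edge of a residual curve, each of the first $d$ coordinates changes by at most 3, and the last coordinate changes by 0 or 25. Hence both residual curves have $\ell_1$-length at most $N$. Lemma 6 gives a continuous matching between them of cost at most 12.

Consider the moments at which at least one of the two parameters is an integer. At each such moment, round both parameters to the nearest integer, with ties rounded down. The resulting pairs are monotone, and every index of either curve occurs. After removing repetitions, they therefore form a traversal.

Let $(i,j)$ be one of these pairs. By symmetry, suppose it arises from vertex $i$ of $R_P$ matched to a point $y$ of $R_Q$. The last coordinate of $y$ is within $12<25/2$ of $25c_i$. Thus vertex $j$, the nearer endpoint of the edge containing $y$, has last coordinate exactly $25c_i$. This means that the same sum of jumps was subtracted from $p_i$ and from $q_j$. In the first $d$ coordinates, vertex $j$ is within $3/2$ of $y$. We conclude that $\|p_i-q_j\|\le12+3/2$. ∎

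Lemmas 7 and 8 together give the following statement, on which the remaining results rest.

**Theorem 9.** *There is a constant $\kappa\ge1$, polynomial in $d$, such that for all curves $P,Q$ with at most $m$ vertices:*

*(i) if $d_F(P,Q)\le\varepsilon$, then $D(\mu_P\|\mu_Q^\varepsilon)\le\kappa m\varepsilon^2$;*

*(ii) if $d_F(P,Q)>14$, then $\mu_P$ and $\mu_Q$ have disjoint supports.*

## 5 Trade-off between approximation factor and communication

### 5.1 Algorithm

Let $\alpha\ge30$. The parties scale their curves so that $r=\varepsilon=15/\alpha$. Put
$$K=\kappa m\varepsilon^2,\qquad\Lambda=3e^{10(K+1)},\qquad B=\lceil\log_2(10\Lambda)\rceil.$$
The public randomness assigns to each $\omega\in\Omega$ an exponential variable $E_\omega$ of rate 1 and a uniform $B$-bit fingerprint. All these choices are independent.

Alice computes
$$h(P)=\arg\min_{\omega:\,\mu_P(\omega)>0}E_\omega/\mu_P(\omega)$$
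and sends its fingerprint.

Bob lets $\Omega_Q$ be the union of the supports of $\mu_{P'}$ over all curves $P'$ with at most $m$ vertices and $d_F(P',Q)\le\varepsilon$. He forms the list
$$L=\{\omega\in\Omega_Q: E_\omega\le\Lambda\,\mu_Q^\varepsilon(\omega)\}.$$
He accepts if some member of $L$ has the fingerprint he received.

### 5.2 Analysis

**Lemma 10.** *If $d_F(P,Q)\le r$, Bob accepts with probability at least $0.85$. If $d_F(P,Q)>\alpha r$, he accepts with probability at most $0.1$.*

*Proof.* Write $\mu=\mu_P$, $\nu=\mu_Q^\varepsilon$ and $\omega^*=h(P)$. The variables $E_\omega/\mu(\omega)$ are independent exponentials with rates $\mu(\omega)$. Hence $\omega^*$ has distribution $\mu$, and the minimum $M=E_{\omega^*}/\mu(\omega^*)$ is exponential with rate 1.

In the near case, $\omega^*\in\Omega_Q$. Let $X=\ln(\mu(\omega^*)/\nu(\omega^*))$. Theorem 9(i) gives $\mathbb EX\le K$. Since $\ln t\le t$, the negative part of $X$ has expectation at most $\sum_\omega\nu(\omega)=1$. So the positive part has expectation at most $K+1$, and Markov's inequality gives $\Pr[X>10(K+1)]\le0.1$. Also $\Pr[M>3]<0.05$. If neither event occurs, then $E_{\omega^*}=M\mu(\omega^*)\le\Lambda\nu(\omega^*)$, and Bob accepts.

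In the far case, $d_F(P,Q)>15$. Every curve $P'$ in the definition of $\Omega_Q$ then has $d_F(P,P')>14$, so $\omega^*\notin\Omega_Q$ by Theorem 9(ii). Bob can therefore accept only if two distinct signatures have the same fingerprint. Since $\mathbb E|L|\le\sum_\omega\Lambda\nu(\omega)=\Lambda$, this has probability at most $\Lambda2^{-B}\le0.1$. ∎

**Theorem 11.** *For every $\alpha\ge2$, the problem $\mathrm{Gap}(m,\alpha)$ has a one-way protocol with $\lesssim1+m/\alpha^2$ bits. Every protocol, with any number of rounds, uses $\Omega(1+m/\alpha^2)$ bits.*

*Proof.* For $\alpha\ge30$, apply Lemma 10 and note that $B=O(1+K)$.

For $2\le\alpha<30$, scale so that $r=1$. Alice snaps her vertices to $\frac12\mathbb Z^d$, which moves them by at most $1/4$. Bob lists all curves on this grid that have at most $m$ vertices and are within distance $5/4$ of $Q$. Alice's curve is on the list in the near case and is not on it in the far case. A listed curve is determined by one of at most $9^m$ traversals and by one of at most $6^d$ grid points per vertex. Hence a fingerprint of $O(dm)$ bits suffices.

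The lower bound is proved in Appendix A. ∎

## 6 Hashing and embeddings

The function $h$ from Section 5.1 does not depend on $\varepsilon$, so it can be applied to both curves. For a scale $\delta>0$, let $h_\delta(P)=h(P/\delta)$.

Suppose $d_F(P,Q)\le\varepsilon$. Theorem 9(i) applies to the pairs $(P,Q)$ and $(Q,Q)$. The triangle inequality through $\mu_Q^\varepsilon$ then gives
$$\mathrm{TV}(\mu_P,\mu_Q)\le\varepsilon\sqrt{2\kappa m},\qquad\|\sqrt{\mu_P}-\sqrt{\mu_Q}\|_2\le2\varepsilon\sqrt{\kappa m}.\tag{3}$$

**Theorem 12.** *Let $P,Q$ have at most $m$ vertices. Then:*

*(i) $\Pr[h_\delta(P)\ne h_\delta(Q)]\le3\sqrt{\kappa m}\cdot d_F(P,Q)/\delta$;*

*(ii) if $d_F(P,Q)>14\delta$, then $h_\delta(P)\ne h_\delta(Q)$.*

*In particular, $\delta=6r\sqrt{\kappa m}$ gives approximation factor $O(\sqrt m)$, collision probability at least $1/2$ for near curves, and no collisions for far curves. Any scheme whose two collision probabilities differ by a constant has approximation factor $\Omega(\sqrt m)$.*

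*Proof.* We may assume $\delta=1$. Part (ii) is Theorem 9(ii). Part (i) is trivial if $d_F(P,Q)>1/2$. Otherwise, for $\omega$ in both supports, integrating over $E_\omega$ gives
$$\Pr[h(P)=h(Q)=\omega]=\Big(\sum_{\omega'}\max\Big\{\frac{\mu_P(\omega')}{\mu_P(\omega)},\frac{\mu_Q(\omega')}{\mu_Q(\omega)}\Big\}\Big)^{-1}\ge\frac{\min\{\mu_P(\omega),\mu_Q(\omega)\}}{1+t},$$
where $t=\mathrm{TV}(\mu_P,\mu_Q)$. Summing over $\omega$, the collision probability is at least $(1-t)/(1+t)\ge1-2t$. Now apply (3).

For the last claim, constant-size fingerprints of a constant number of hash values give a protocol with $O(1)$ bits. The lower bound of Theorem 11 then forces $\alpha=\Omega(\sqrt m)$. ∎

**Theorem 13.** *Let $\Delta\ge2$. The curves with at most $m$ vertices in $\{0,\dots,\Delta\}^d$ embed into $\ell_2$, and hence into $\ell_1$, with distortion $O(\sqrt{m\log\Delta})$. If $\Delta\ge4m^{3/2}$, every such embedding has distortion $\Omega(\sqrt m)$.*

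*Proof.* Map $P$ to the concatenation of the vectors $\delta\sqrt{\mu_{P/\delta}}$, where $\delta$ ranges over the powers of two in $[1/16,\Delta]$. Curves at distance zero differ only by repetitions and have the same image.

Let $t=d_F(P,Q)\in[1,\Delta]$. Each scale contributes a difference of norm $\lesssim t\sqrt m$. This follows from (3) if $t\le\delta/2$, and from the trivial bound $\sqrt2\,\delta$ otherwise. The total distance is therefore $\lesssim t\sqrt{m\log\Delta}$. At the scale with $t/32<\delta\le t/16$, the supports are disjoint, so the distance is at least $t/32$. Finite subsets of $\ell_2$ embed isometrically into $\ell_1$.

For the lower bound, $\ell_1$-distances can be decided up to a factor 2 with $O(1)$ bits [15]. An embedding with distortion $\beta$ thus gives an $O(1)$-bit protocol with $\alpha=2\beta$. If $2\beta+1\le\sqrt m$, the hard instances of Appendix A have coordinates at most $4m^{3/2}$. Hence $\beta=\Omega(\sqrt m)$. ∎

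## 7 Extensions to the continuous distance and to high dimensions

The signature of Section 3 is invariant under subdivision, so it applies directly to the continuous distance.

**Theorem 14.** *Let $\alpha\ge30$. For curves with at most $m$ vertices and length at most $\ell$, the cases $d_{cF}\le r$ and $d_{cF}>\alpha r$ can be distinguished by a one-way protocol with*
$$\lesssim1+\frac{m+\ell/(\alpha r)}{\alpha^2}$$
*bits.*

*Proof.* Scale so that $r=\varepsilon=15/\alpha$. The $\ell_1$-lengths are then at most $N=\lceil15d\ell/(\alpha r)\rceil+1$. By Lemmas 1 and 5, near curves satisfy $D(\sigma_P\|\sigma_Q^\varepsilon)\lesssim\varepsilon^2(m+N)$. Run the protocol of Section 5.1 with $\sigma$ in place of $\mu$ and with this bound as $K$. In the definition of $\Omega_Q$, use $d_{cF}$ and let $P'$ range over admissible inputs. The proof of Lemma 10 applies, with Lemma 6 in place of Theorem 9(ii). ∎

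**Corollary 15.** *There is an absolute constant $C$ such that the following holds for $m\ge2$ and $\alpha\ge C\sqrt{\log m}$. In a Euclidean space of any dimension, $\mathrm{Gap}(m,\alpha)$ has a one-way protocol with $(1+m/\alpha^2)\cdot O(\mathrm{polylog}\,m)$ bits.*

*Proof.* Apply a public Johnson–Lindenstrauss projection to $d'=O(\log m)$ dimensions [5]. With probability $0.99$ it preserves all distances between the at most $2m$ vertices within a factor 2, and hence it preserves $d_F$ within a factor 2. Passing to the maximum norm leaves a gap of $\alpha/(4\sqrt{d'})$. The bound of Theorem 11 is polynomial in the dimension. ∎

## 8 Conclusion

In fixed dimension, approximating the discrete Fréchet distance takes the same communication as approximating the $\ell_\infty^m$ distance, up to a constant factor and for every $\alpha\ge2$. This separates it from dynamic time warping in the one-way model.

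Three questions remain. First, our protocols search over exponentially many signatures, and we do not know whether the same bounds can be reached in polynomial time. Second, Theorem 12 lets both parties send constant-size sketches to a referee when $\alpha$ is of order $\sqrt m$, but for smaller $\alpha$ our protocol needs Bob to know his entire curve. Third, Theorem 14 depends on the length of the curves, and we do not know whether this is necessary for the continuous distance.

## A Lower bound

We use the following theorem of Bar-Yossef et al. [2]. Let Alice and Bob hold $x,y\in\{0,\dots,t\}^m$, where $t\ge2$. Every bounded-error randomized protocol that distinguishes $\|x-y\|_\infty\le1$ from $\|x-y\|_\infty\ge t$ communicates $\Omega(m/t^2)$ bits. Their proof bounds the information cost, so it also covers public randomness: adding the public string to the transcript reveals nothing about the inputs.

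It is well known that $\ell_\infty$ embeds into the Fréchet distance [6]. Concretely, let $t=\lfloor\alpha\rfloor+1$ and $r=1$, and form the curves
$$p_i=x_i+3ti,\qquad q_i=y_i+3ti\qquad(1\le i\le m)$$
on a coordinate axis. The diagonal traversal has cost $\|x-y\|_\infty\le t$. Every other traversal contains a pair $(i,j)$ with $i\ne j$ and so has cost at least $2t$. Hence $d_F(P,Q)=\|x-y\|_\infty$, and every protocol for $\mathrm{Gap}(m,\alpha)$ uses $\Omega(m/\alpha^2)$ bits. At least one bit is always needed, since the answer depends on both inputs. ∎
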